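\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{qsnonum}{Question}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[An elementary proof of the $C^0$-gap]{An elementary proof of the $C^0$-gap between entropy-zero Hamiltonians and autonomous diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brandenbursky and Khanevsky proved that every surface with an area form carries a Hamiltonian diffeomorphism of zero entropy which autonomous diffeomorphisms do not approximate uniformly. We give a short proof that uses only calculus and Brouwer's fixed point theorem in the disk. The example is a product of three explicit twists.
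\end{abstract}

\maketitle

\section{Introduction}

Katok asked whether low-dimensional conservative systems of zero topological entropy can always be approximated by integrable ones. We refer to \cite{BK} for the history of this problem, and to Bramham \cite{Br} for a positive result on irrational pseudo-rotations of the disk.

Let $(\Sigma,\omega)$ be a surface with an area form, possibly non-compact or with boundary. We write $\Ham(\Sigma)$ for its group of Hamiltonian diffeomorphisms with compact support in the interior, with the convention $\dd H=\omega(X_H,\cdot)$. A homeomorphism $h$ of $\Sigma$ will be called \emph{autonomous} if $h=h_1$ for a continuous flow $(h_t)_{t\in\RR}$. This covers the time-$t$ maps of all time-independent vector fields, whether or not they preserve area.

\begin{qsnonum}
Can each element of $\Ham(\Sigma)$ of zero entropy be uniformly approximated by autonomous maps?
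\end{qsnonum}

Brandenbursky and Khanevsky showed that the answer is no. The purpose of this note is to simplify the proof of their main result, \cite[Theorem 1]{BK}, which we obtain in the following form.

\begin{thm}\label{T:main}
For every $\Sigma$, some $g\in\Ham(\Sigma)$ has zero topological entropy and lies outside the $C^0$-closure of the set of autonomous homeomorphisms.
\end{thm}

As in \cite{BK}, the map $g$ exchanges two disks and $g^2$ rotates them. The argument in the arXiv version of \cite{BK} has three steps. The entropy vanishes because of an invariant lamination and Katok's theorem that positive entropy forces transverse homoclinic points \cite{Ka}. The Poincar\'e--Hopf theorem gives a fixed point of $h^2$ for every $h$ near $g$. Finally, the flow line of this point is a simple loop, and the disk that it bounds is invariant.

We need none of these tools. For our example the Lipschitz constant of $g^n$ grows polynomially, so the entropy vanishes by its definition. The other two steps are replaced by one observation. We make $g^2$ an exact half-turn of a disk $D$, so that the midpoint of $z$ and $g^2(z)$ is the center of $D$. For $h$ near $g$, the midpoint of $z$ and $h^2(z)$ then lies in the interior of $D$. This produces a fixed point of $h^2$ in $D$, and it also prevents the flow line of that point from leaving $D$.

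Several ingredients have earlier sources. Commuting twists of a disk are used by Khanevsky in \cite{Kh}. Stable periodic points serve as obstructions to approximation by flows in Bonomo--Varandas \cite{BV} and Rouhvarzi--Kratsios \cite{RK}. The closest argument to our last step is that of Liu, L\"u and Zuazua \cite[Theorem 2.7]{LLZ}, who use Brouwer's theorem to show that a semiflow cannot exchange and compress two balls. An area-preserving map cannot compress a disk, and here the midpoint takes over the role of compression. Averaging a map with the identity is a familiar device of fixed point theory, going back to Krasnosel'skii.

The whole proof is contained in Sections~\ref{S:Tools} and~\ref{S:Proof}. Section~\ref{S:Final} is not needed for it, and includes a variant with no fixed point theorem. We do not treat the separate result of \cite{BK} on Hofer's metric on the annulus.

\section{Twists and entropy}\label{S:Tools}

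By Darboux's theorem and a rescaling, the interior of $\Sigma$ contains a disk $B=\{z\in\CC : |z|\le 13\}$ on which $\omega=\lambda\,\dd x\wedge \dd y$, where $z=x+iy$ and $\lambda>0$ is constant. Distances in $B$ are Euclidean, and $D(a,r)$ denotes the closed disk with center $a$ and radius $r$.

Let $D(a,R)\subset\Int B$, and let $\beta:[0,\infty)\to\RR$ be smooth, constant near $0$ and zero on $[R,\infty)$. The \emph{twist}
\[
 \tau(z)=a+e^{i\beta(|z-a|)}(z-a),
\]
extended to $\Sigma$ by the identity, is the time-one map of $H(z)=\lambda\int_{|z-a|}^{\infty}r\beta(r)\,\dd r$. Thus $\tau\in\Ham(\Sigma)$. The iterate $\tau^n$ is given by the same formula with $n\beta$ in place of $\beta$. Differentiating, we get
\begin{equation}\label{E:lip}
 \tau^n \text{ is $(1+Cn)$-Lipschitz on $B$ for all $n\ge0$,}\qquad C=\max_r\, r|\beta'(r)|.
\end{equation}

The following count is classical, cf.\ \cite[Section 3.2]{KH}.

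\begin{lem}\label{L:count}
Let $g$ be a homeomorphism supported in $B$. If the Lipschitz constant of $g^n|_B$ is at most polynomial in $n$, then $g$ has zero entropy.
\end{lem}

\begin{proof}
Points outside $B$ are fixed, so it suffices to consider $g|_B$. Let $L_n$ be the largest Lipschitz constant of $g^k|_B$ for $0\le k\le n$. If two orbits are $\varepsilon$ apart at one of these times, their initial points are at least $\varepsilon/L_n$ apart. So for fixed $\varepsilon$, an $(n,\varepsilon)$-separated subset of $B$ has $O(L_n^2)$ points, and its exponential growth rate in $n$ is zero.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:Proof}

\subsection{Construction of the Hamiltonian $g$}

Fix a smooth function $\rho$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Consider the twists
\[
 \varphi(z)=e^{i\pi\rho(|z|/4)}z,\qquad
 \psi_\pm(z)=\pm4+e^{i\pi\rho(|z\mp4|)/2}(z\mp4).
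\]
The first equals $z\mapsto -z$ on $D(0,8)$. The other two are supported in the disjoint disks $D(\pm4,3)\subset D(0,8)$, and are quarter-turns on $D_\pm=D(\pm4,2)$. Put $\psi=\psi_+\psi_-$ and $g=\varphi\psi\in\Ham(\Sigma)$. Then
\begin{equation}\label{E:g}
 g(\pm4+w)=\mp4-iw\qquad\text{for } |w|\le2 .
\end{equation}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{lem}
The entropy of $g$ is zero.
\end{lem}

\begin{proof}
The map $\psi$ is supported in $D(0,8)$ and satisfies $\psi(-z)=-\psi(z)$ there, so it commutes with $\varphi$. Hence $g^n=\varphi^n\psi_+^n\psi_-^n$. By \eqref{E:lip} its Lipschitz constant is $O(n^3)$, and Lemma~\ref{L:count} applies.
\end{proof}

Every homeomorphism $h$ that is sufficiently $C^0$-close to $g$ satisfies
\begin{equation}\label{E:close}
 h(z)\in B\quad\text{and}\quad |h(z)-g(z)|<1\qquad\text{for all } z\in D_+\cup D_- .
\end{equation}
So the next lemma completes the proof of the theorem.

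\begin{lem}
No autonomous homeomorphism satisfies \eqref{E:close}.
\end{lem}

\begin{proof}
Suppose that $h=h_1$ does, and let $D=D(4,1)$. For $z=4+w\in D$, \eqref{E:g} and \eqref{E:close} give
\[
 h(z)=-4-iw+u\in D_-,\qquad h^2(z)=4-w-iu+v,
\]
with $|u|,|v|<1$. Therefore the midpoint
\[
 m(z)=\frac{z+h^2(z)}2=4+\frac{v-iu}{2}
\]
defines a continuous map $m:D\to\Int D$. By Brouwer's theorem $m$ has a fixed point $p\in D$, and then $h^2(p)=p$.

The path $t\mapsto h_t(p)$, $0\le t\le1$, starts in $D$ and ends in $D_-$, outside $D$. So it contains a point $q=h_t(p)\in\partial D$. Now $h^2(q)=h_t(h^2(p))=q$, whence $q=m(q)\in\Int D$, a contradiction.
\end{proof}

\section{Final remarks}\label{S:Final}

\begin{rem}
The disk $B$ can be placed in any prescribed open set. The proof also works on any symplectic manifold of dimension $2d\geq 2$. One replaces $\CC$ by $\CC^d$, disks by balls, the point $4$ by $(4,0,\dots,0)$, and $L_n^2$ by $L_n^{2d}$.
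\end{rem}

\begin{rem}
Like the example of \cite{BK}, the map $g$ is integrable: it preserves a smooth function that is constant on no open set. To see this, cut $\Sigma$ along the circles $|z\mp4|=3$, $|z|=8$ and $|z|=12$. On each piece choose a smooth function that is constant on no open set and vanishes to infinite order along the cuts. Take it radial, with the same profile, on the two small disks, even on the rest of $D(0,8)$, radial on the annulus, and arbitrary outside. These functions glue to a first integral. In particular, $g$ is not a counterexample to Katok's original question.
\end{rem}

\begin{rem}
Brouwer's theorem can be avoided by using a saddle instead of a rotation. The price is an appeal to Young's theorem that a continuous flow on a closed surface has zero entropy \cite{Yo}. The argument combines the usual stretching of paths near a saddle with an idea from Conley index theory: an isolated invariant set of a time-$t$ map is invariant under the flow (cf.\ \cite{Mr}).

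Write $z=4+\xi+i\eta$. Let $\sigma$ be the time-one map of an even Hamiltonian function that is supported in $D(0,7)$ and equals $\lambda(\log2)\,\xi\eta$ on $D_+$. Then $\sigma$ commutes with $\varphi$. Put $G=\varphi\sigma$. The map $G^2$ equals $\sigma^2$ on the invariant disk $D(0,8)$ and $\varphi^2$ elsewhere. Both are time-two maps of flows supported in $B$, which we may view as flows on a sphere. Hence $G^2$, and so $G$, has zero entropy.

The square $Q=\{|\xi|,|\eta|\le\frac14\}$ is displaced by $G$, and $G^2(\xi,\eta)=(4\xi,\eta/4)$ on $Q$. Suppose that $h=h_1$ is autonomous and close to $G$, and put $f=h^2$. Then $h(Q)\cap Q=\emptyset$, the set $f(Q)$ lies in $B\cap\{|\eta|<\frac14\}$, and $f$ sends the sides $\xi=\pm\frac14$ of $Q$ into $\{\pm\xi>\frac14\}$.

If a path in $Q$ joins the two vertical sides, its image under $f$ therefore contains another such path. By induction $Q$ contains arbitrarily long orbit segments of $f$, so the compact set $\Lambda=\bigcap_{n\in\ZZ}f^n(Q)$ is non-empty. It misses the horizontal sides of $Q$ because $\Lambda\subset f(Q)$, and the vertical sides because $f(\Lambda)\subset Q$. Thus $h_{1/N}(\Lambda)\subset Q$ for a large integer $N$. The set $h_{1/N}(\Lambda)$ is $f$-invariant, so it lies in $\Lambda$. Iterating $N$ times gives $h(\Lambda)\subset\Lambda$, which contradicts $h(Q)\cap Q=\emptyset$.
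\end{rem}

Both arguments use more of the flow than the single root $h_{1/2}$, and so they do not decide the following.

\begin{qsnonum}
Is the map $g$ of Section~\ref{S:Proof} a $C^0$-limit of squares of homeomorphisms?
\end{qsnonum}

\end{document}
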